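\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Algebraic Costas arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Costas array is a permutation matrix in which the vectors joining the nonzero entries are all distinct. Every known infinite family comes from the constructions of Welch and Golomb, which read off the points of a line over a finite field by means of discrete logarithms. It is an old question whether there are other algebraic constructions. We show that there are none based on curves. If a large Costas array is obtained from a curve of bounded complexity in a product of two one-dimensional algebraic groups, possibly after changing a small proportion of the dots, then the underlying pattern is that of Welch or Golomb. This holds in every characteristic and covers elliptic curves, piecewise definitions, and nonprimitive elements.
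\end{abstract}

\maketitle

\section{Introduction and Results}

Write $[n]=\{1,\dots,n\}$. A \emph{Costas array} of order $n$ is a subset of $[n]^2$, whose elements are called \emph{dots}, such that each row and each column contains exactly one dot and no nonzero vector is the difference of two dots in more than one way. These arrays describe frequency hopping signals with ideal ambiguity properties in radar and sonar~\cite{Cos1984}. Golomb and Taylor~\cite{GolTay1984} asked whether they exist for every $n$.

Two general constructions were published by Golomb~\cite{Gol1984} in 1984. They rest on the following periodic subsets of $\Z^2$, in which $a$ and $b$ are primitive elements of $\F_q$ and $i_0,j_0$ are integers:
\begin{align}
&\{(i,j): i+i_0=b^{\,j+j_0}\text{ in $\F_q$}\},\quad\text{where $q$ is prime;} \label{eqn:welch}\\[1ex]
&\{(i,j): a^{i+i_0}+b^{\,j+j_0}=1\}. \label{eqn:golomb}
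\end{align}
We call~\eqref{eqn:welch} and its transpose \emph{Welch patterns} (they also go back to Gilbert~\cite{Gil1965}) and~\eqref{eqn:golomb} a \emph{Golomb pattern} (the case $a=b$ is due to Lempel). All known infinite families of Costas arrays are obtained by intersecting such a pattern with $[n]^2$, for $n$ close to $q$, and possibly adding a dot or two. Whether there is any further algebraic construction has remained open since then. We refer to Drakakis~\cite{Dra2011} for an account of the known constructions and of the open problems in the subject.

The existing uniqueness results concern an exact cyclic version of the Costas property. Golomb and Moreno~\cite{GolMor1996} conjectured that this property characterises the Welch construction. Their conjecture was proved by Muratovi\'c-Ribi\'c, Pott, Thomson, and Wang~\cite{MurPotThoWan2015} and was recently extended as follows.

\begin{atheorem}[{Low and Schmidt~\cite[Corollary 3]{LowSch2026}}]
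\label{thm:circular}
Let $\sigma$ be an injection from $\Z/n\Z$ to an abelian group of order $n+1$ such that, for each $h\ne0$, the differences $\sigma(i+h)-\sigma(i)$ are distinct. Then $n+1$ is a prime power $q$ and, up to a translation and an isomorphism, $\sigma(i)=b^i$ for a primitive element $b$ of $\F_q$.
\end{atheorem}

Theorem~\ref{thm:circular} needs no algebraic hypothesis, but its cyclic hypothesis is much stronger than the Costas property and does not accommodate the Golomb construction. Here we assume only the Costas property and restrict instead the way in which the array is produced.

The connected one-dimensional algebraic groups over $\F_q$ are the additive group $\Ga$, the multiplicative group $\Gm$, the nonsplit torus with $q+1$ points, and the elliptic curves. We take them in their usual plane models and write them additively. Let $G_1$ and $G_2$ be two such groups, let $\alpha\in G_1(\F_q)$ and $\beta\in G_2(\F_q)$, and let $\varphi:C\to G_1\times G_2$ be a morphism over $\F_q$ from a quasi-projective curve $C$, which may be reducible and singular. We call
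\[
\cP=\{(i,j)\in\Z^2:(i\alpha,j\beta)\in\varphi(C(\F_q))\}
\]
an \emph{algebraic pattern} over $\F_q$. It has \emph{complexity} at most $d$ if $C\subset\P^d$ and both $C$ and the graph of $\varphi$ are defined by at most $d$ equations and inequations of degree at most $d$. Our main result classifies the algebraic patterns that lead to Costas arrays.

\begin{theorem}
\label{thm:main}
For every $d$ there are constants $\delta>0$ and $K$ with the following property. Let $\cP$ be an algebraic pattern over $\F_q$ of complexity at most $d$ and let $n\ge K\sqrt q$. Suppose that $\cP\cap[n]^2$ differs from a Costas array of order $n$ in at most $\delta n$ positions. Then there is a Welch or Golomb pattern over $\F_q$ that agrees with $\cP$ in all but at most $K$ positions of $[n]^2$. Moreover, $G_1\times G_2$ is one of $\Ga\times\Gm$, $\Gm\times\Ga$, and $\Gm\times\Gm$.
\end{theorem}

The theorem applies to the patterns defined by $F(a^i,b^j)=0$, $F(i,b^j)=0$, or $F(i,j)=0$, for every nonzero polynomial $F$ of bounded degree and all $a,b\in\F_q^*$. Since $\varphi$ need not be injective, it also applies to piecewise definitions, in which the equation depends for example on cyclotomic classes. No relation between $n$ and the periods of $\cP$ is assumed. The exclusion of elliptic curves is of particular interest, because their orders are not confined to the neighbours of prime powers. The bound on $n$ has the right order of magnitude, since a Golomb pattern over $\F_{\sqrt q}$ is an algebraic pattern over $\F_q$. On the other hand, the theorem says nothing about groups of higher dimension or curves of unbounded complexity, and it does not decide the existence question of Golomb and Taylor.

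The proof starts from the surface that parametrises repeated differences. By the Lang--Weil bound~\cite{LanWei1954}, an absolutely irreducible component of this surface defined over $\F_q$ has many rational points. This principle has been used to classify APN and planar polynomials~\cite{AubMcGRod2010},~\cite{CauSchZho2014}. In our setting the points must also fall into $[n]^2$, which we arrange by counting short differences, as Erd\H{o}s and Tur\'an~\cite{ErdTur1941} did for Sidon sets. The outcome, in Section~\ref{sec:count}, is that $\varphi(C(\F_{q^k}))$ is almost a difference set for infinitely many $k$. Its Fourier transform therefore has almost constant modulus, up to the effect of translation symmetries. In Section~\ref{sec:flat} we interpret this property by means of the Tannakian groups of Forey, Fres\'an, and Kowalski~\cite{ForFreKow2021}. In Sections~\ref{sec:nonunipotent} and~\ref{sec:unipotent} we deduce that $\varphi(C(\F_q))$ is essentially one of the five classical dense Sidon sets, which are discussed in~\cite{EbeMan2023} and described in terms of generalised Jacobians in~\cite{ForFreKow2024}. Only two of the five give permutations.


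\section{Counting differences}
\label{sec:count}

Theorem~\ref{thm:main} is deduced at the end of this section from Propositions~\ref{pro:differences} and~\ref{pro:structure}. For the rest of the paper we assume its hypotheses. We denote the Costas array by $A$ and the characteristic of $\F_q$ by $p$, and we put
\[
G=G_1\times G_2,\qquad \omega(i,j)=(i\alpha,j\beta),\qquad H=\omega(\Z^2),\qquad B=\cP\cap[n]^2.
\]
Constants implied by $O$ and $\gg$ depend only on $d$. We take $\delta$ small in terms of $d$, and then $K$ large in terms of $d$ and $\delta$. The varieties in this section arise from $C$ and $G$ by a bounded number of standard operations and so have complexity $O(1)$. By~\cite{LanWei1954}, such a variety of dimension $s$ has $cq^{ks}+O(q^{k(s-1/2)})$ points over $\F_{q^k}$, where $c$ is the number of its $s$-dimensional geometric components defined over $\F_{q^k}$.

Both $\alpha$ and $\beta$ have order greater than $n/2$. Otherwise every dot of $B$ would share its row (or every dot its column) with another dot of $B$, which gives $|B\setminus A|\ge|A\cap B|\ge(1-\delta)n$. Consequently $\omega$ has fibres of size $O(1)$ on $[-2n,2n]^2$, and $n=O(q)$. Since $n\ge K\sqrt q$, the field size $q$ is as large as we please, and $q=p$ if $G$ has a factor $\Ga$. In this section $o(1)$ refers to $q\to\infty$, so these terms may be assumed smaller than $\delta$.

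A morphism from a geometrically irreducible variety to a connected commutative algebraic group is \emph{degenerate} if its image lies in a coset of a proper algebraic subgroup over $\overline{\F}_q$. We use the same word for subvarieties.

\begin{lemma}
\label{lem:sums}
Let $Y$ be a smooth geometrically irreducible variety over $\F_q$ of dimension $s\in\{1,2\}$, let $r\le3$, and let $\psi:Y\to G^r$ be nondegenerate, where $Y$ and $\psi$ have complexity $O(1)$. For a character $\chi$ of $G^r(\F_q)$, write $\Sigma(\chi)=\sum_{y\in Y(\F_q)}\chi(\psi(y))$.
\begin{enumerate}[(i)]
\item If $s=1$, then $\Sigma(\chi)=O(\sqrt q)$ for all $\chi$ outside a subgroup of order $O(1)$.
\item If $s=2$ and $\chi$ has order $h$, then $\Sigma(\chi)=O(q^2(h^{-1/6}+q^{-1/6}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By nondegeneracy, the dimension of $\psi(Y)+\dots+\psi(Y)$ grows with each summand until it equals $2r$. Thus the sum map $Y^6\to G^r$ is dominant, and after removing $O(q^{6s-1})$ rational points its fibres have $O(q^{6s-2r})$ rational points. Suppose that all members of a group of $h$ characters are constant on the image of a set of $\theta q^s$ points of $Y(\F_q)$. The sixth power of this set is mapped into a coset of index $h$, and so
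\begin{equation}
\theta^6=O(h^{-1}+q^{-1}). \label{eqn:level}
\end{equation}
On a smooth geometrically irreducible curve of complexity $O(1)$, the function $\chi\circ\psi$ comes from a ray class character whose conductor has degree $O(1)$ (see~\cite{Ser1988}). By Weil's bound it is either constant on the rational points or has sum $O(\sqrt q)$. Together with~\eqref{eqn:level} this gives (i).

For (ii), discard $O(q)$ points so that $Y$ has a quasi-finite map to $\A^2$ of complexity $O(1)$. Then $(q+1)\Sigma(\chi)$ is the total of the sums of $\chi\circ\psi$ over the preimages of all rational lines. Each of these sums is $O(q)$. It is $O(\sqrt q)$ unless the preimage contains $\gg q^2$ pairs of points with distinct images in $\A^2$ and equal values of $\chi\circ\psi$. Such a pair determines the line, and by~\eqref{eqn:level} there are $O(q^4(h^{-1/6}+q^{-1/6}))$ such pairs in all. This proves (ii).
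\end{proof}

We now simplify $C$. Removing the singular points, the components that are not geometrically irreducible, and the components on which $\varphi$ is constant changes $B$ in $O(1)$ dots. We also remove the remaining components on which $\varphi$ is degenerate; they are reconsidered in the proof of Theorem~\ref{thm:main}. Each of them is mapped into a coset of a one-dimensional group, so the dots of $A$ that it produces have only $O(q)$ possible differences. There are thus $O(\sqrt q)$ such dots, and $A$ and $B$ still differ in $O(\delta n)$ positions.

Next we show that $n\gg q$. Let $n^2w(a)$ be the number of ways to write $a\in\Z^2$ as a difference of two elements of $[2n]^2$, so that $w\ge1$ on $[n]^2$. The push-forward $\omega_*w$ on $G(\F_q)$ has a Fourier expansion $\sum c_\chi\chi$ with $0\le c_\chi=O(n^2/q^2)$ and $\sum c_\chi=\omega_*w(0)=O(1)$. By Lemma~\ref{lem:sums}~(i),
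\[
n/2\le|B|\le\sum_{z\in C(\F_q)}\omega_*w(\varphi(z))=O(n^2/q+\sqrt q).
\]
Since $n\ge K\sqrt q$, we obtain $n\gg q$. Hence the index $m$ of $H$ in $G(\F_q)$ is $O(1)$.

Multiplication by $m$ is an isogeny of $G$, because $p=q>m$ if $\Ga$ occurs. Replace $C$ by the disjoint union of the curves $\{(z,g)\in C\times G:\varphi(z)=h+mg\}$, where $h$ runs through representatives of $H/mG(\F_q)$. This replaces $\varphi(C(\F_q))$ by its intersection with $H$ and leaves $\cP$ unchanged. At the cost of another $O(1)$ dots, we may assume again that $C$ is smooth, that its components are geometrically irreducible, and that $\varphi$ is nondegenerate on each of them.

Let $Z$ be the closure of $\varphi(C)$ and put $X_k=\varphi(C(\F_{q^k}))$. Let $H_k$ be the preimage of $H$ under the trace map $G(\F_{q^k})\to G(\F_q)$, which is surjective. Then $H_k$ has index $m$ and contains $X_k$.

\begin{lemma}
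\label{lem:boxes}
Let $Y$ and $\psi$ be as in Lemma~\ref{lem:sums} and suppose that $\psi(Y(\F_q))\subset H^r$. For every box $R\subset([n]^2)^r$, the number of pairs $(y,a)\in Y(\F_q)\times R$ with $\psi(y)=\omega(a)$ is $q^s(|R|/|H|^r+o(1))$.
\end{lemma}
\begin{proof}
Embed $H^r$ in $(\mathbb{R}/\Z)^{2r}$ by dividing coordinates by the orders of $\alpha$ and $\beta$. A fixed nontrivial character of this torus restricts to a character of $H^r$ whose order tends to infinity with $q$. Extend it to $G^r(\F_q)$ and apply Lemma~\ref{lem:sums}. By Weyl's criterion, the points $\psi(y)$ become equidistributed in the torus. It remains to split $R$ into $O(1)$ boxes on which $\omega$ is injective.
\end{proof}

Let $r_k(g)$ be the number of ways to write $g$ as a difference of two elements of $X_k$. Let $T$ be the set of $t\in G(\overline{\F}_q)$ that translate some component of $Z$ onto a component of $Z$. It is finite by nondegeneracy, and so $|T|=O(1)$. We have $r_k(g)=O(1)$ for $g\notin T$. For $b\ge2$, let $W_b$ be the reduced variety of all $(z_1,z_1',\dots,z_b,z_b')\in C^{2b}$ for which the points $\varphi(z_i')$ are distinct and the differences $\varphi(z_i)-\varphi(z_i')$ have a common value $\Delta$. We call a geometric component of $W_b$ \emph{large} if it is defined over $\F_q$ and $\Delta$ maps it dominantly to $G$. Such a component is a surface.

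\begin{proposition}
\label{pro:differences}
There are an integer $M$ and a number $\mu>0$ such that the following statements hold for all $k\equiv1\pmod M$.
\begin{enumerate}[(i)]
\item We have $|X_k|=\mu q^k+O(q^{k/2})$ and $n=(1+O(\delta))\,q/(\mu m)$.
\item We have $r_k(g)=\mu^2m$ for all but $O(q^{3k/2})$ elements $g$ of $H_k$.
\item On every large component of $W_2$, the map $(\varphi(z_1),\varphi(z_1'),\varphi(z_2'))$ to $G^3$ is degenerate.
\end{enumerate}
\end{proposition}
\begin{proof}
We choose $M$ divisible by the degrees of the fields of definition of the points of $T$ and of the geometric components of the finitely many varieties used below. Then those defined over $\F_{q^k}$ are defined over $\F_q$.

Let $C_j$ be the variety of $j$-tuples of distinct points of $C$ with the same image under $\varphi$. It is empty unless $j=O(1)$, and inclusion-exclusion gives
\[
|X_k|=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,|C_j(\F_{q^k})|=\mu q^k+O(q^{k/2}),
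\]
where $\mu$ is a rational number with numerator and denominator $O(1)$. The same expansion and Lemma~\ref{lem:boxes} give $|B|=q(\mu n^2/|H|+o(1))$. Since $|B|=(1+O(\delta))n$ and $|H|=(1+o(1))q^2/m$, we obtain (i) and
\begin{equation}
n^2/|H|=1/\lambda+O(\delta),\qquad\text{where $\lambda=\mu^2m$}. \label{eqn:area}
\end{equation}

Put $b=\lfloor\lambda\rfloor+1$ and $\e=\delta^{1/3}$, and suppose that $W_b$ has a large component, with smooth locus $W$. For each $i$, the pair $(\varphi(z_i),\varphi(z_i'))$ maps $W$ dominantly to a product of two nondegenerate curves, so $(\varphi(z_i'),\Delta):W\to G^2$ is nondegenerate. By Lemma~\ref{lem:boxes}, the number of pairs $(w,v)\in W(\F_q)\times[\e n]^2$ with $\Delta(w)=\omega(v)$ is
\[
q^2\big(\e^2n^2/|H|+o(1)\big).
\]
The number of ways to extend these pairs by $i\in[b]$ and $a\in[(1-\e)n]^2$ with $\varphi(z_i')=\omega(a)$ is
\[
bq^2\big(\e^2(1-\e)^2n^4/|H|^2+o(1)\big).
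\]
In each extension, $a$ and $a+v$ are dots of $B$. A given dot occurs in $O(q)$ extensions, so both dots belong to $A$ in all but $O(\delta q^2)$ cases. As $A$ is a Costas array, $v$ then determines $a$, and $a$ and $w$ determine $i$. Comparing the two counts, we get $bn^2/|H|\le1+O(\e)$, and so $b\le\lambda+O(\e)$ by~\eqref{eqn:area}. This is impossible, because $\lambda$ has denominator $O(1)$.

Hence $W_b$ has no large component, and therefore $r_k(g)\le\lambda$ with $O(q^k)$ exceptions. The exceptions contribute $O(q^k)$ to
\[
\sum_{g\in H_k}r_k(g)=|X_k|^2=\lambda|H_k|+O(q^{3k/2}),
\]
and (ii) follows.

If (iii) fails on a component $W$, then $(\varphi(z_1'),\varphi(z_2'),\Delta)$ is nondegenerate on $W$. By Lemma~\ref{lem:boxes}, it takes a value $(\omega(a_1),\omega(a_2),\omega(v))$ with $a_1,a_2,v\in[n/2]^2$ at $\gg q^2$ rational points. In all but $O(\delta q^2)$ cases, $a_1$, $a_1+v$, $a_2$, $a_2+v$ are dots of $A$. Since $a_1\ne a_2$, this contradicts the Costas property.
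\end{proof}

Let $\fm$ be an effective divisor of degree $3$ on $\P^1$ over $\F_q$, which is not a triple point if $p=2$. Let $J$ be its generalised Jacobian and embed $L=\P^1\setminus\fm$ in $J$. We call $(J,L)$ a \emph{classical pair}. Over any field containing the points of $\fm$, and up to a translation of $L$, the pair is one of
\begin{align}
J&=\Gm\times\Gm, & L&=\{(u,1-u)\}, \label{eqn:pair1}\\
J&=\Ga\times\Gm, & L&=\{(u,u)\}, \label{eqn:pair2}\\
J&=\Ga\times\Ga, & L&=\{(u,u^2)\}, \label{eqn:pair3}
\end{align}
according as $\fm$ has three, two, or one points in its support (see~\cite[Section~3]{ForFreKow2024}). If $(v,w)\in J$ is the difference of the points with parameters $u\ne u'$, then
\begin{equation}
u'=\frac{1-w}{v-w},\qquad u'=\frac{v}{w-1},\qquad u'=\frac{w-v^2}{2v}, \label{eqn:solve}
\end{equation}
respectively. It follows that an element of $J$ is a difference of two points of $L$ in exactly one way, unless it lies in a \emph{special subgroup}. These are the subgroups $v=1$, $w=1$, $v=w$ in~\eqref{eqn:pair1}, the two factors in~\eqref{eqn:pair2}, and $v=0$ in~\eqref{eqn:pair3}. They intersect pairwise trivially, and Galois permutes them as it permutes the points of $\fm$.

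\begin{proposition}
\label{pro:structure}
We have $\mu=m=1$. There are a classical pair $(J,L)$, with $J$ isogenous to $G$ over $\F_q$, and a group isomorphism $\theta:J(\F_q)\to G(\F_q)$ such that $X_1$ differs from a translate of $\theta(L(\F_q))$ in $O(1)$ elements.
\end{proposition}

The remaining sections are devoted to Proposition~\ref{pro:structure}. We first show that it implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu=m=1$, the elements $\alpha$ and $\beta$ generate $G_1(\F_q)$ and $G_2(\F_q)$, and their orders and $n$ are all $(1+O(\delta))q$. Hence, after removing $O(\delta q)$ elements, no two elements of $X_1$ have a coordinate in common. Each coset of $G_i(\F_q)$ contains $O(1)$ elements of $X_1$, so only $O(\delta q)$ elements of $G_i(\F_q)$ are differences of elements of $X_1$. Therefore all but $O(\delta q)$ elements of $J_i=\theta^{-1}(G_i(\F_q))$ lie in special subgroups.

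One special subgroup $S_i$ thus meets $J_i$ in a subgroup of index at most $3$. The others meet $J_i$ in at most $3$ elements each, which forces $J_i\subset S_i$. As $S_i$ contains a nonzero rational point, it is defined over $\F_q$. Since $J_1+J_2=J(\F_q)$, we have $S_1\ne S_2$. This excludes~\eqref{eqn:pair3} and shows that all points of $\fm$ are rational. After permuting these points, $(J,L)$ is given over $\F_q$ by~\eqref{eqn:pair1} or~\eqref{eqn:pair2}, and $S_1$ and $S_2$ are the two factors. This proves the assertion on $G$. Moreover, $\theta^{-1}(\alpha,0)$ and $\theta^{-1}(0,\beta)$ generate $S_1(\F_q)$ and $S_2(\F_q)$. So the preimage under $\omega$ of a translate of $\theta(L(\F_q))$ is a Golomb or Welch pattern, and it agrees with $B$ in all but $O(1)$ positions of $[n]^2$.

Finally, consider one of the degenerate components that we removed from $C$. Its rational points have $\gg q$ images in $G(\F_q)$. These lie either in a single row or column, or with $O(1)$ in each row and column. Only $O(\delta q)$ rows and columns are missed by $\omega([n]^2)$. So if the component contributed one dot to $[n]^2$, then it contributed $\gg q$ dots. Only $O(\sqrt q)$ of them are in $A$, which is contrary to the hypothesis.
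\end{proof}


\section{Flat functions}
\label{sec:flat}

From now on $q$ is fixed and $o(\cdot)$ refers to $k\to\infty$. We replace $M$ by a multiple whenever this is convenient. Fix a prime $\ell\ne p$ and identify $\Ql$ with $\mathbb{C}$. A character $\chi$ of $G(\F_{q^k})$ defines a lisse sheaf $\cL_\chi$ of rank one. A statement holds for \emph{generic} $\chi$ if the number of exceptions among the characters of $G(\F_{q^k})$ is at most $cq^k$, with $c$ independent of $k$. For a perverse sheaf $N$ on $G$ over $\F_q$ with trace function $t_N$, write
\[
S(N,\chi)=\sum_{g\in G(\F_{q^k})}t_N(g)\chi(g).
\]
We shall use the following results, which extend work of Katz~\cite{Kat2012} on $\Gm$.

\begin{lemma}[{Forey, Fres\'an, Kowalski~\cite[Chapters 2--4]{ForFreKow2021}}]
\label{lem:FFK}
\leavevmode
\begin{enumerate}[(i)]
\item For each perverse sheaf $N$ there is an integer $\rk N$, its \emph{rank}, such that $H^i_c(G_{\overline{\F}_q},N\otimes\cL_\chi)$ is zero for $i\ne0$ and has dimension $\rk N$ for $i=0$, for generic $\chi$.
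\item Modulo those of rank $0$, the perverse sheaves on $G$ over $\F_q$ form a neutral Tannakian category under convolution. The unit is the skyscraper sheaf $\delta_0$ and the dimension of $N$ is $\rk N$.
\item Let $V$ be a direct sum of simple perverse sheaves that have positive rank and are pure of weight $0$. Then the Tannakian group $\Gamma$ of $V$ is reductive, and its irreducible representations correspond to perverse sheaves of the same kind.
\item In (iii), extend $S(\,\cdot\,,\chi)$ linearly to the linear combinations $F$ of characters of representations of $\Gamma$. For generic $\chi$, the number $S(F,\chi)$ is bounded, is multiplicative in $F$, and is conjugated when $F$ is conjugated on a maximal compact subgroup $\Gamma_c$. The average of $S(F,\chi)$ over generic characters of $G(\F_{q^k})$ converges, in the Ces\`aro sense in $k$, to the Haar integral of $F$ over $\Gamma_c$.
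\end{enumerate}
\end{lemma}

Let $Y\subset G$ be a closed curve whose geometric components are nondegenerate and defined over $\F_q$, and let $\nu:U\to Y$ be its normalisation. An \emph{Artin sheaf} $\tau$ is the middle extension of a lisse sheaf with finite arithmetic monodromy on a dense open subset of a component of $U$. We write $\dim\tau$ for the dimension of its generic stalk. The perverse sheaf $V_\tau=\nu_*\tau[1](1/2)$ is pure of weight $0$, and it is geometrically simple if $\tau$ is geometrically irreducible.

\begin{lemma}
\label{lem:rank}
Suppose that $U$ is irreducible and let $\tau$ be an Artin sheaf.
\begin{enumerate}[(i)]
\item We have $\rk V_\tau\ge\dim\tau$. If $\tau=\Ql$ and $Y$ has complexity $O(1)$, then $\rk V_\tau=O(1)$.
\item If $\rk V_\tau=1$, then $U=L$ for a classical pair $(J,L)$ and, up to a translation, $\nu$ is the restriction of an isogeny $J\to G$. The trace function of $\tau$ on $L(\F_q)$ is a constant multiple of a character of $J(\F_q)$.
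\end{enumerate}
\end{lemma}
\begin{proof}
Write $G=\Ga^e\times G_0$ with $G_0$ semiabelian, and let $\gamma$ be the genus of $U$. Let $s$ be a geometric point at infinity of $U$, with local parameter $z$. The polar part at $s$ of the $\Ga^e$-component of $\nu$ has the form $\sum_{p\nmid j}A_j(z^{-j})$, where $A_j(x)=\sum_ic_{ij}x^{p^i}$ and $c_{ij}\in\overline{\F}_q^{\,e}$. Let $j_s$ be the largest $j$ with $A_j\ne0$, or $0$ if there is none. Put $\fm=\sum_s(1+j_s)s$.

The factor $G_0$ contributes only tame ramification to $\nu^*\cL_\chi$. If the additive part of $\chi$ is given by $a\in\F_{q^k}^e$, then the wild part of $\nu^*\cL_\chi$ at $s$ is the Artin--Schreier character of
\[
\sum_{p\nmid j}\Big(\sum_i(a\cdot c_{ij})^{1/p^i}\Big)z^{-j}.
\]
When $j_s>0$, the coefficient of $z^{-j_s}$ avoids any given finite set for generic $\chi$. Hence each slope of $\tau\otimes\nu^*\cL_\chi$ at $s$ is generically the maximum of $j_s$ and the corresponding slope of $\tau$. In particular $j_s$ does not depend on $z$, and $\fm$ is defined over $\F_q$. The Grothendieck--Ogg--Shafarevich formula gives
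\[
\rk V_\tau\ge(2\gamma-2+\deg\fm)\dim\tau,
\]
with equality if and only if $\tau$ is lisse on $U$ and has slopes at most $j_s$ at each $s$.

The formulas for local symbols in~\cite[Chapter III]{Ser1988} show that $\fm$ is a modulus for $\nu$; for $\Ga$ one uses that the symbol of $A_j(z^{-j})$ is the image under $A_j$ of the symbol of $z^{-j}$. Up to a translation, $\nu$ therefore factors through a homomorphism from the generalised Jacobian of $\fm$ to $G$ (see~\cite[Chapter V]{Ser1988}). This homomorphism is surjective by nondegeneracy, so $\gamma+\max(\deg\fm-1,0)\ge2$. It follows that $2\gamma-2+\deg\fm\ge1$, with equality only if $\gamma=0$ and $\deg\fm=3$. This proves (i) and the first part of (ii); note that $j_s=2$ requires $p$ to be odd. In (ii), $\tau$ is a character whose conductor is at most $\fm$, so the last assertion follows from class field theory~\cite[Chapter VI]{Ser1988}.
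\end{proof}

An \emph{Artin function} $f$ on $U$ is a complex linear combination of trace functions of Artin sheaves. It consists of a function $f_k$ on $U(\F_{q^k})$ for each $k$. An irreducible Artin sheaf that is geometrically reducible is induced from an extension of the constant field, so its trace function vanishes for $k\equiv1\pmod M$. Two geometrically irreducible Artin sheaves that are geometrically isomorphic have proportional trace functions for these $k$. We can therefore write
\[
f_k=\sum_\tau c_\tau t_\tau\qquad\text{for $k\equiv1\pmod M$},
\]
where $c_\tau\ne0$ and the sheaves $\tau$ are geometrically irreducible and geometrically distinct. We call them the \emph{constituents} of $f$. By Weil's bound, if the mean of $f_k$ on a component of $U$ has a nonzero limit, then we can take the constant sheaf on this component as a constituent.

We call $f$ \emph{flat} if there is a function $a:G(\F_q)\to\mathbb{C}$ such that, for $k\equiv1\pmod M$ and all but a proportion $o(1)$ of the characters $\chi$ of $G(\F_{q^k})$,
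\begin{equation}
\Big|\sum_{u\in U(\F_{q^k})}f_k(u)\chi(\nu(u))\Big|^2=q^k\sum_{t\in G(\F_q)}a(t)\chi(t)+o(q^k). \label{eqn:flat}
\end{equation}

\begin{lemma}
\label{lem:indicator}
Let $\nu:U\to Z$ be the normalisation of $Z$. There are a flat Artin function $f$ on $U$ and a set $E$ of $O(1)$ geometric points of $U$, outside which $\nu$ is injective and $f_k$ is the indicator function of $\nu^{-1}(X_k)$. The constituents of $f$ have monodromy groups of order $O(1)$ and are lisse outside $E$. They include the constant sheaf on each component.
\end{lemma}
\begin{proof}
Outside a suitable set $E$, the map $C\to U$ induced by $\varphi$ is a radicial map followed by a finite \'etale cover of degree $O(1)$. A rational point lies in $\nu^{-1}(X_k)$ precisely when its Frobenius element has a fixed point in the fibre of this cover. Expanding this class function into irreducible characters defines $f$. It has positive mean on each component of $U$, since each is dominated by a geometrically irreducible component of $C$.

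For $t\in T\cap G(\F_q)$, the set $X_k\cap(X_k+t)$ is the image of the rational points of a curve. As in Proposition~\ref{pro:differences}~(i), we get $r_k(t)=a(t)q^k+O(q^{k/2})$ for some $a(t)$. Put $a=0$ elsewhere. By Proposition~\ref{pro:differences}~(ii), the sum of the squares of the values of $r_k-\mu^2m1_{H_k}-q^ka$ is $O(q^{3k/2})$. The Fourier transform of $r_k$ is the squared modulus of that of $1_{X_k}$, so~\eqref{eqn:flat} follows from Parseval's identity.
\end{proof}

Let $f$ be any flat Artin function. Choose a primitive $M$-th root of unity $\zeta$, and let $\xi$ be the twist of $\delta_0$ on which Frobenius acts by $\zeta$. We attach to $f$ the Tannakian group $\Gamma$ of the direct sum of $\xi$, the skyscraper sheaves $\delta_t$ for $t\in G(\F_q)$, and the sheaves $V_\tau$ for the constituents $\tau$ of $f$. Lemma~\ref{lem:rank}~(i) shows that Lemma~\ref{lem:FFK}~(iii) applies. Let $\Gamma^0$ be the identity component. Since $\xi$ is a character of $\Gamma$ of order $M$, the set $\Gamma_1=\xi^{-1}(\zeta)$ is a nonempty union of components. Put $F=\sum_\tau c_\tau\tr V_\tau$, which is a regular function on $\Gamma$.

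\begin{lemma}
\label{lem:toral}
For each $g\in\Gamma_1$, the function $x\mapsto F(gx)$ on $\Gamma^0$ is a constant multiple of a one-dimensional character. The commutator subgroup of $\Gamma^0$ acts trivially on each $V_\tau$.
\end{lemma}
\begin{proof}
Let $F^*$ be the regular function that agrees with $\overline F$ on $\Gamma_c$, and put $\Phi=FF^*-\sum_ta(t)\tr\delta_t$. The indicator function of $\Gamma_1$ is $I=M^{-1}\sum_{j=0}^{M-1}\zeta^{-j}\xi^j$, and $S(I,\chi)$ equals $1$ for $k\equiv1\pmod M$ and $0$ otherwise. By~\eqref{eqn:flat} and Lemma~\ref{lem:FFK}~(iv), the integral of $I\,|\Phi|^2$ over $\Gamma_c$ is zero. Since $\Gamma_c$ is Zariski dense, $\Phi$ vanishes on $\Gamma_1$.

Each $\delta_t$ is a character of finite order, so $FF^*$ is constant on each component of $\Gamma_1$. Hence $F$ vanishes identically or nowhere on that component. By a theorem of Rosenlicht~\cite{Ros1961}, a nowhere vanishing regular function on a connected algebraic group is a constant multiple of a character. This proves the first assertion.

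In particular, $IF$ is invariant under right translation by the commutator subgroup $D$ of $\Gamma^0$. As $D$ is normal in $\Gamma$, the space of $D$-invariants in $V_\tau$ is $0$ or $V_\tau$. Averaging over a maximal compact subgroup of $D$, we find that $\sum c_\tau I\tr V_\tau=0$, where the sum is over those $\tau$ for which $D$ acts nontrivially. The representations $V_\tau\otimes\xi^j$ with $0\le j<M$ are irreducible and pairwise nonisomorphic, because the $V_\tau$ are geometrically simple and geometrically distinct. So the functions $I\tr V_\tau$ are linearly independent, and the sum must be empty.
\end{proof}


\section{The nonunipotent case}
\label{sec:nonunipotent}

Here we establish Proposition~\ref{pro:structure} under the assumption that $G\ne\Ga\times\Ga$. Two lemmas on a flat Artin function and its group $\Gamma$ are needed. The first is an analogue of a theorem of Katz~\cite[Chapter 8]{Kat2012} for $\Gm$.

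\begin{lemma}
\label{lem:punctual}
Let $\tau$ and $\tau'$ be constituents, and let $N$ be an irreducible summand of the representation $V_\tau\otimes V_{\tau'}^\vee$ on which $\Gamma^0$ acts trivially. Then the perverse sheaf $N$ has finite support.
\end{lemma}
\begin{proof}
Let $D$ and $D'$ be smooth finite Galois covers of components of $U$ that trivialise $\tau$ and $\tau'$ generically, and let $\Delta:D\times D'\to G$ be the difference map. It is generically finite, and $N$ is a subquotient of ${}^pH^0(R\Delta_!\Ql[2](1))$. Extend $\Delta$ to a proper map $\overline\Delta$ from a smooth surface containing $D\times D'$ as a dense open subset. The kernel of the map from ${}^pH^0(R\Delta_!\Ql[2](1))$ to ${}^pH^0(R\overline\Delta_*\Ql[2](1))$ is a quotient of ${}^pH^{-1}$ of the boundary term, and so has weights at most $-1$. Since $N$ has weight $0$, it is a subquotient of ${}^pH^0(R\overline\Delta_*\Ql[2](1))$.

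The map $\overline\Delta$ is finite outside a finite subset of $G$, and so is semismall. By the decomposition theorem~\cite{BeiBerDel1982}, $R\overline\Delta_*\Ql[2](1)$ is perverse and geometrically semisimple, and the support of each simple summand is finite or all of $G$. By semisimplicity, the Frobenius eigenvalues on the stalks of $N$ occur among those on the stalks of this complex. Hence $q^kt_N(g)$ is an algebraic integer for every $g\in G(\F_{q^k})$.

Suppose that $N$ has support $G$, so that it is given on a dense open set by a local system of some dimension $h\ge1$. The character of $N$ factors through the finite group $\Gamma/\Gamma^0$, so its values form a finite set $\Omega$ of algebraic integers. Since $\prod_{c\in\Omega}(\tr N-c)=0$, we have $S(N,\chi)\in\Omega$ for generic $\chi$. Choose a prime $\ell'>\max(h,p)$ that does not divide the norm of any nonzero element of $\Omega-\Omega$. As $G$ is not unipotent, some group $G(\F_{q^{k_0}})$ has a character $\rho$ of order $\ell'$. Lift it to the extensions of $\F_{q^{k_0}}$ by the trace map. Then
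\[
q^k\big(S(N,\chi\rho)-S(N,\chi)\big)=\sum_gq^kt_N(g)\chi(g)(\rho(g)-1)
\]
is divisible by $1-e^{2\pi i/\ell'}$. By the choice of $\ell'$, it follows that $S(N,\chi\rho)=S(N,\chi)$ for generic $\chi$.

Now apply Lemma~\ref{lem:FFK}~(iv) over $\F_{q^{k_0}}$ to $|\tr(N\otimes\cL_\rho)-\tr N|^2$. This shows that $N\otimes\cL_\rho\cong N$. Taking determinants on a dense open set, we get $\rho^h=1$, which contradicts $\ell'>h$.
\end{proof}

We call the curve $Y$ \emph{rigid} if no nonzero element of $G(\overline{\F}_q)$ translates a component of $Y$ onto a component of $Y$.

\begin{lemma}
\label{lem:rank_one}
A flat Artin function on the normalisation of a rigid curve has at most one constituent $\tau$, and then $\rk V_\tau=1$.
\end{lemma}
\begin{proof}
Let $V$ be the direct sum of the sheaves $V_\tau$. Suppose that a simple sheaf $N$ with finite support occurs in $V_\tau\otimes V_{\tau'}^\vee$. Then $V_\tau$ occurs in the convolution of $N$ and $V_{\tau'}$, so it is geometrically a translate of $V_{\tau'}$ by a point in the support of $N$. By rigidity this point is $0$, and $\tau=\tau'$. By Schur's lemma, $N$ equals $\delta_0$ and occurs once. Hence, by Lemma~\ref{lem:punctual}, the dimension of the space of $\Gamma^0$-invariants in $V\otimes V^\vee$ is the number of constituents.

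On the other hand, Lemma~\ref{lem:toral} shows that the restriction of $V$ to the reductive group $\Gamma^0$ is a sum of one-dimensional characters. The space of invariants therefore has dimension at least $\sum_\tau\rk V_\tau$, with equality only if these characters are distinct. Thus each $V_\tau$ has rank $1$, and their restrictions to $\Gamma^0$ are distinct. For $g\in\Gamma_1$, the function $x\mapsto F(gx)$ is then a linear combination of these distinct characters with nonzero coefficients. By Lemma~\ref{lem:toral} there is at most one term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:structure} for $G\ne\Ga\times\Ga$]
Let $\nu:U\to Z$, $f$, and $E$ be as in Lemma~\ref{lem:indicator}. We begin by passing to a rigid curve. Among all \'etale isogenies $\pi:G\to G$ over $\F_q$, choose one for which $\pi(Z)$ has the fewest components. Subject to this, minimise the sum over these components of $\rk V_{\Ql}$. Suppose that $t\ne0$ translates a component $Y_1$ of $\pi(Z)$ onto a component $Y_2$, and compose $\pi$ with the Lang isogeny whose kernel is a group $G(\F_{q^k})$ containing $t$. If $Y_1\ne Y_2$, the number of components drops. If $Y_1=Y_2$, then $Y_1$ maps to its image with degree greater than $1$, so the direct image of its constant sheaf is the sum of the constant sheaf and a nonzero Artin sheaf. Direct images under isogenies preserve ranks, by the projection formula, so the sum of ranks drops by Lemma~\ref{lem:rank}~(i). Hence $\pi(Z)$ is rigid.

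Let $U'$ be the normalisation of $\pi(Z)$. The map $\kappa:U\to U'$ induced by $\pi$ is finite and \'etale, since normalisation commutes with \'etale base change. Lemma~\ref{lem:rank}~(i), applied to $\Ql$ and to $\kappa_*\Ql$, shows that its degree is $O(1)$. For a character $\chi_0$ of $G(\F_q)$, lifted to $G(\F_{q^k})$ by the trace map, define an Artin function on $U'$ by
\[
f^{\chi_0}_k(u)=\sum_{z\in U(\F_{q^k}),\;\kappa(z)=u}f_k(z)\,\chi_0(\nu(z)).
\]
It is flat. Indeed, its Fourier transform at $\chi$ is that of $f$ at $\chi_0\cdot(\chi\circ\pi)$, the map $\chi\mapsto\chi\circ\pi$ has fibres of size at most $\deg\pi$, and the lift of $\chi_0$ agrees with $\chi_0$ on $G(\F_q)$ for $k\equiv1\pmod M$.

For trivial $\chi_0$, this function has positive mean on each component of $U'$. By Lemma~\ref{lem:rank_one}, the curve $U'$ is irreducible and the function is a constant $c$ for $k\equiv1\pmod M$. By Lemma~\ref{lem:rank}~(ii), we have $U'=L$ for a classical pair $(J,L)$, and $L\to G$ is a translate of the restriction of an isogeny $\iota:J\to G$. The pair is of type~\eqref{eqn:pair1} or~\eqref{eqn:pair2}. For $u\in L(\F_{q^k})\setminus\kappa(E)$, the set
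\[
X_k(u)=X_k\cap\nu(\kappa^{-1}(u))
\]
has exactly $c$ elements. These sets are disjoint and cover all but $O(1)$ elements of $X_k$, so $c=\mu$ is a positive integer.

We claim that $\mu=m=1$. Let $W$ be a large component of $W_2$, and let $u_1,u_1',u_2,u_2'$ be the images in $L$ of its four coordinates. The pair $(u_1,u_1')$ maps $W$ dominantly to $L\times L$. Work over $\overline{\F}_q$, and let $(v,w)$ be the difference of $u_1$ and $u_1'$ in $J$. The difference of $u_2$ and $u_2'$ is the translate of $(v,w)$ by an element $(c_1,c_2)$ of the finite group $\ker\iota$, which is constant on $W$. Suppose that this element is not the identity. In case~\eqref{eqn:pair1}, we find from~\eqref{eqn:solve} that
\[
u_2'=\frac{1-c_2w}{c_1v-c_2w},\qquad 1-u_2'=\frac{c_1v-1}{c_1v-c_2w}.
\]
As functions of $(v,w)\in J$, the four functions $u_1$, $1-u_1$, $u_1'$, $1-u_1'$ have zeros and poles only on the special subgroups. At least two of the curves $c_1v=1$, $c_2w=1$, $c_1v=c_2w$ are not special subgroups. Hence the six functions are multiplicatively independent modulo constants. In case~\eqref{eqn:pair2}, the function
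\[
u_2'=\frac{u_1'(u_1-u_1'+c_1)}{c_2u_1-u_1'}
\]
has a pole along $c_2u_1=u_1'$, where $u_1$ and $u_1'$ are regular and nonzero. Hence no nontrivial monomial or additive polynomial in $u_1,u_1',u_2'$ is constant. In both cases $(u_1,u_1',u_2'):W\to J^3$ is nondegenerate. Isogenies and translations do not affect degeneracy, so this contradicts Proposition~\ref{pro:differences}~(iii). Therefore the two differences are equal in $J$, and $(u_1,u_1')=(u_2,u_2')$ on $W$.

The other components of $W_2$ account for $O(q^k)$ values of $\Delta$ over $\F_{q^k}$. These values are the differences of $O(q^k)$ pairs of elements of $X_k$. So, after omitting $O(q^k)$ pairs $(u,u')$, the sets $X_k(u)-X_k(u')$ are disjoint subsets of $H_k$. Each has at least $\mu$ elements, whence
\[
(\mu+o(1))q^{2k}\le|H_k|=(1/m+o(1))q^{2k}.
\]
This proves the claim.

Now take $k=1$ and put $L_0=L(\F_q)\setminus\kappa(E)$. For $u\in L_0$, let $s(u)$ be the unique element of $X_1(u)$, so that $f_1^{\chi_0}(u)=\chi_0(s(u))$. By Lemmas~\ref{lem:rank_one} and~\ref{lem:rank}~(ii), for each $\chi_0$ there is a character $\eta$ of $J(\F_q)$ such that
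\[
\chi_0(s(u)-s(u'))=\eta(u-u')\qquad\text{for all $u,u'\in L_0$},
\]
where the difference on the right is taken in $J$. These differences fill more than half of $J(\F_q)$ and so generate it. Thus $\eta$ is unique and $\chi_0\mapsto\eta$ is a homomorphism. Its dual $\theta:J(\F_q)\to G(\F_q)$ satisfies $\theta(u-u')=s(u)-s(u')$. By Proposition~\ref{pro:differences}~(ii), the image of $\theta$ contains more than half of $G(\F_q)$, so $\theta$ is surjective. Isogenous groups have the same number of rational points, and so $\theta$ is an isomorphism.
\end{proof}


\section{The unipotent case}
\label{sec:unipotent}

It remains to treat $G=\Ga\times\Ga$, where $q=p$ is large in terms of $d$. The proof of Lemma~\ref{lem:punctual} does not apply to this group, and we use Deligne's Fourier transform instead.

\begin{proof}[Proof of Proposition~\ref{pro:structure} for $G=\Ga\times\Ga$]
Since $\alpha$ and $\beta$ are nonzero, we have $m=1$. Let $\tau$ be a constituent of the function $f$ of Lemma~\ref{lem:indicator}. Let $U_0$ be the component of $U$ that carries $\tau$, and write $\nu=(x,y)$ on $U_0$.

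The Fourier transform turns convolution into tensor product, and sheaves of rank $0$ into sheaves that vanish generically. It therefore identifies the image of $\Gamma$ in $\mathrm{GL}(V_\tau)$ with the arithmetic monodromy group of the Fourier transform of $V_\tau$ on a dense open set. The identity component of the geometric monodromy group is semisimple~\cite[1.3.9]{Del1980}. By Lemma~\ref{lem:toral} it is trivial, so the geometric monodromy group is finite.

Work over $\overline{\F}_p$ and exclude finitely many $a\in\overline{\F}_p$. Then $h_a=x+ay$ is a finite map from $U_0$ to $\A^1$. The Fourier transform of $h_{a*}\tau$ is the restriction of that of $V_\tau$ to a line through the origin, and so has finite monodromy. The sheaf $h_{a*}\tau$ has a monodromy group of order $O(1)$ and is therefore tame. Let $\sigma$ be a nonconstant irreducible summand of it. By Laumon's stationary phase theorem (see~\cite{Lau1987} and~\cite[Chapter 7]{Kat1990}), the Fourier transform of $\sigma$ is an irreducible local system of dimension $O(1)$ on $\Gm$. Moreover, the wild inertia group $P$ at infinity acts on it through distinct Artin--Schreier characters, one for each singular point of $\sigma$ in $\A^1$, and the corresponding isotypic components are stable under inertia at infinity.

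By Jordan's theorem, the finite monodromy group of this local system has an abelian normal subgroup of index $O(1)<p$. This subgroup contains the image of $P$, and so preserves the isotypic components. The quotient by it corresponds to a Kummer cover of $\Gm$, so inertia at infinity maps onto the quotient. The isotypic components are thus stable under the whole group, and there is only one. Hence $\sigma$ has a single singular point in $\A^1$. Being tame, it is one-dimensional.

First take $\tau=\Ql$. Then the cover $h_a$ is abelian, and each character of its Galois group is ramified at no more than one point of $\A^1$. By considering products of characters, we see that this point is the same for all of them. So $h_a$ is a Kummer cover. In particular $U_0\cong\A^1$, with coordinate $u$ say, and $x'+ay'$ is a multiple of $(u-u_a)^{e-1}$ for some $u_a$, where $e=\max(\deg x,\deg y)<p$. The derivatives $x'$ and $y'$ are linearly independent, because $\nu(U_0)$ is not a line. So $e\ge2$, the points $u_a$ are distinct, and any three of the polynomials $(u-u_a)^{e-1}$ are linearly dependent. This forces $e=2$. Thus every component of $Z$ is a parabola.

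Now let $\tau$ be arbitrary. It occurs generically in $h_a^*h_{a*}\tau$. So it is one-dimensional, and its set of singular points in $U_0$ is empty or a fibre of $h_a$. A fibre of $h_a$ has midpoint $u_a$, which varies with $a$, so this set is empty. Being tame on $\A^1$, the sheaf $\tau$ is geometrically constant. It follows that $f$ is constant on each component of $U$, and so $X_k$ contains all but $O(1)$ points of $Z(\F_{p^k})$ for $k\equiv1\pmod M$.

After an affine change of coordinates over $\F_p$, one component $Z_1$ of $Z$ is the curve in~\eqref{eqn:pair3}. Suppose that there is a second component $Z_2$. For general $(g_1,g_1')\in Z_1\times Z_2$, the difference $(v,w)=g_1-g_1'$ equals $g_2-g_2'$ for unique $g_2,g_2'\in Z_1$. By~\eqref{eqn:solve}, we have $g_2'=(u,u^2)$ with $u=(w-v^2)/(2v)$. These quadruples form an irreducible surface, which has $\gg p^2$ points in $X_1^4$. By the Lang--Weil bound, it is dominated by a large component of $W_2$.

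The equation $v=0$ defines a curve in $Z_1\times Z_2$, on which $w$ does not vanish identically since $Z_1\ne Z_2$. Along this curve $u$ has a pole, while $g_1$ and $g_1'$ are regular. As $p$ is odd, a nonzero additive polynomial in $u$ and $u^2$ is a nonconstant polynomial in $u$. Therefore an additive polynomial in $g_1,g_1',g_2'$ that is constant on the surface cannot involve $g_2'$, and then it is zero because $Z_1$ and $Z_2$ are nondegenerate. So $(g_1,g_1',g_2')$ is nondegenerate, contrary to Proposition~\ref{pro:differences}~(iii).

Hence $Z=Z_1$ and $\mu=1$, and $(G,Z)$ is, up to a translation, a classical pair. This completes the proof.
\end{proof}


\end{document}
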